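\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Chern classes of positroid varieties and Verlinde numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the lowest-dimensional term of the Chern--Schwartz--MacPherson class of the open positroid variety in $\Gr(k,n)$ when $k$ divides $n-1$. Its Schubert coefficients are the genus one Verlinde numbers of $\mathfrak{sl}_k$ at level $n-k$, divided by $k$. The proof localizes at roots of unity. As an application, we obtain Kumar's positivity conjecture for all of these coefficients, with strict inequality and for every $k$.
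\end{abstract}

\maketitle

\section{Introduction}
Let $\Gr(k,n)$ be the Grassmannian of $k$-planes in $\C^n$, with $1\le k<n$. Denote by $\Pi=\Pi_{k,n}$ the open positroid variety, the locus where the $n$ cyclically consecutive Pl\"ucker coordinates are all nonzero. Let $\cP$ be the set of partitions with at most $k$ rows and at most $n-k$ columns. For $\nu\in\cP$, write $X_\nu$ for the Schubert variety of dimension $|\nu|$ and $\sigma_\nu$ for the dual cohomology class. The Chern--Schwartz--MacPherson (CSM) class of $\Pi$ has an expansion
\[
\csm(\Pi)=\sum_{\nu\in\cP}a_\nu\,[X_\nu],\qquad a_\nu=\int\sigma_\nu\cap\csm(\Pi)\in\Z .
\]
This article is about the nonzero term of smallest dimension, and about the signs of its coefficients.

\subsection{A Verlinde formula for open positroid varieties}
A partition $\nu\in\cP$ defines a dominant weight of $\mathfrak{sl}_k$ of level at most $n-k$. Let $V_\nu$ be the dimension of the space of conformal blocks of level $n-k$ on a curve of genus one, with one marked point labelled by $\nu$. We write $s_\nu$ for the Schur polynomial.

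\begin{theorem}[Verlinde formula]\label{thm:verlinde}
Suppose that $n=km+1$ with $m\ge1$. Then $a_\nu=0$ for $|\nu|<n-1$, and for $\nu\in\cP$ with $|\nu|=n-1$ we have
\begin{equation}\label{eq:main}
a_\nu=\frac1n\sum_{\{z_1,\dots,z_k\}}\frac{s_\nu(z_1,\dots,z_k)}{(z_1\cdots z_k)^m}=\frac{V_\nu}{k},
\end{equation}
where the sum runs over the $k$-element sets of $n$-th roots of unity.
\end{theorem}

For the rectangle $\nu=(m^k)$, the coefficient is the Fuss--Catalan number $\frac1n\binom nk$. By Galashin and Lam \cite{GL}, this number is also the Euler characteristic of the quotient of $\Pi$ by the diagonal torus.

\subsection{Application to Kumar's conjecture}
Aluffi and Mihalcea \cite{AM} conjectured that the CSM class of a Schubert cell is a nonnegative combination of Schubert classes. Huh \cite{Huh} proved this for Grassmannians, and Aluffi, Mihalcea, Sch\"urmann and Su \cite{AMSS} proved it for all flag varieties. Kumar \cite{Kum} conjectured the same positivity for a Richardson cell, that is, the intersection of a Schubert cell with an opposite one.

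The variety $\Pi$ is the isomorphic image of a Richardson cell in the complete flag variety \cite{KLS}. The projection to $\Gr(k,n)$ sends the Schubert classes of Grassmannian permutations to the classes $[X_\nu]$ and kills the others. Each $a_\nu$ is therefore one of Kumar's coefficients, and the conjecture predicts $a_\nu\ge0$. When $\nu$ is a hook, this follows from the Pieri rules of Fan, Guo and Xiong \cite{FGX}. The next theorem treats all shapes of size $n-1$.

Consider the small quantum cohomology ring of $\Gr(k,n)$ at $q=1$, and write
\[
\sigma_\nu*\sigma_\lambda=\sum_{\mu\in\cP}C_{\nu\lambda}^{\mu}\,\sigma_\mu .
\]
The $C_{\nu\lambda}^\mu$ are three-point Gromov--Witten invariants of genus zero, and they are nonnegative. Multiplication by $\sigma_{(1^k)}$ permutes the Schubert basis. We denote this permutation of $\cP$ by $S$.

\begin{theorem}\label{thm:positive}
Suppose that $n=km+1$, and let $\nu\in\cP$ have size $n-1$. Then
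\begin{enumerate}[label=\textup{(\roman*)}]
\item $a_\nu=\sum_\lambda C_{\nu\lambda}^{S^m\lambda}$, where $\lambda$ runs over representatives of the $\frac1n\binom nk$ orbits of $S$ on $\cP$;
\item $a_\nu\ge1$.
\end{enumerate}
\end{theorem}

There is a version in which $k$ and $n$ have a common factor.

\begin{theorem}\label{thm:multiple}
Suppose that $(k,n)=(dk',dn')$ with $n'=k'm+1$, and let $a'_\mu$ be the coefficients of $\csm(\Pi_{k',n'})$. Then $a_\nu=0$ for $|\nu|<n-d$, and for $|\nu|=n-d$ we have
\[
a_\nu=\sum_{|\mu^1|=\dots=|\mu^d|=n'-1}c^{\nu}_{\mu^1,\dots,\mu^d}\;a'_{\mu^1}\cdots a'_{\mu^d}\ \ge\ 0,
\]
where $c^{\nu}_{\mu^1,\dots,\mu^d}$ is the coefficient of $s_\nu$ in $s_{\mu^1}\cdots s_{\mu^d}$. At least one of these $a_\nu$ is positive.
\end{theorem}

The duality $\Gr(k,n)\simeq\Gr(n-k,n)$ preserves $\Pi$ and transposes partitions. Hence the three theorems have counterparts with $k$ and $n-k$ exchanged.

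\begin{remark}
We do not prove Kumar's conjecture in general. Our results settle it only for the lowest nonzero term of $\csm(\Pi_{k,n})$, and only when $k$ or $n-k$ divides $n-\gcd(k,n)$. Within this range there is no restriction on the number of rows or on the shape of $\nu$.
\end{remark}

\begin{example}
For $k=2$ and $n$ odd, the weight $\nu=(a,b)$ with $a+b=n-1$ has $V_\nu=(n-1)-(a-b)=2b$. Thus $a_{(a,b)}=b$. We can check this for $\Gr(2,5)$ using Theorem \ref{thm:FGSX} below, which gives
\[
\csm(\Pi_{2,5})=\frac{1+5x_1x_2+5x_1^2x_2^2}{1-(x_1-x_2)^2}\cap[\Gr(2,5)]
=[X_{33}]+[X_{31}]+2[X_{22}].
\]
Here $x_1,x_2$ are the Chern roots of the dual tautological bundle. For $\Gr(3,7)$, the five orbits in Theorem \ref{thm:positive} give the lowest term
\[
2[X_{42}]+[X_{411}]+[X_{33}]+5[X_{321}]+5[X_{222}].
\]
\end{example}

\subsection{Sketch of the proofs}
Fan, Guo, Su and Xiong \cite{FGSX} express the equivariant Segre--MacPherson class of $\Pi$ as a sum over periodic pipe dreams. Passing to the CSM class requires division by $\prod_{i\ne j}(1+x_i-x_j)$, which introduces signs in the Schubert expansion. After restriction to a torus fixed point, the lowest term of the CSM class depends only on the pipe dreams with the fewest elbows.

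For $n=km+1$, we identify these pipe dreams with the factorizations of an $n$-cycle into $k$ cycles of length $m+1$. Their generating polynomial is symmetric in $x_1,\dots,x_k$. Next we set the equivariant parameters equal to the $n$-th roots of unity. Moving the first factor to the last position then rescales one of the variables by a primitive root of unity. These two symmetries force the polynomial to be a monomial, and the localization formula becomes \eqref{eq:main}. Positivity follows by reading this sum as a trace on quantum cohomology.

\subsection{Outline of the paper}
The results that we quote on CSM classes and quantum cohomology are stated in \S\ref{sec:prelim}. A localization formula, valid for all $k$ and $n$, is derived in \S\ref{sec:local}. We evaluate it and prove Theorem \ref{thm:verlinde} in \S\ref{sec:cycles}. Theorems \ref{thm:positive} and \ref{thm:multiple} are proved in \S\ref{sec:positivity}.

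\section{Preliminaries on Chern classes and quantum cohomology}\label{sec:prelim}

\subsection{Equivariant Chern classes}
Index the coordinates of $\C^n$ by $\Z/n$, and let $T=(\C^*)^n$ act diagonally. Let $t_a$ be the equivariant first Chern class of the dual of the $a$-th coordinate line, and let $x_1,\dots,x_k$ be the equivariant Chern roots of the dual tautological bundle. Then $s_\nu(x)$ is an equivariant lift of $\sigma_\nu$. If $\nu\notin\cP$, its non-equivariant image is zero, and we put $a_\nu=0$.

The fixed points of $T$ on $\Gr(k,n)$ correspond to the $k$-element subsets $I\subset\Z/n$. At $I$, the roots $x$ restrict to $t_I=(t_b)_{b\in I}$, and the tangent weights are $t_b-t_a$ for $b\in I$ and $a\notin I$.

Choose a smooth projective $T$-variety $Y$ and an equivariant birational morphism $p\colon Y\to\Gr(k,n)$ which is an isomorphism over $\Pi$, such that $D=Y\setminus p^{-1}(\Pi)$ is a simple normal crossing divisor. The equivariant CSM class is
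\[
c^T(\Pi)=p_*\,c^T\bigl(T_Y(-\log D)\bigr)\in H^*_T(\Gr(k,n));
\]
see \cite{Alu,Ohm,Web}. It specializes to $\csm(\Pi)$, and its restriction to a fixed point is a polynomial in $t$. We write $c^T_j(\Pi)$ for its component in $H_T^{2j}$.

\subsection{Periodic pipe dreams}
For a nonempty subset $A\subset\Z/n$, let $\widetilde A$ be its preimage in $\Z$. Let $\widetilde\gamma_A$ be the bijection of $\Z$ that sends each element of $\widetilde A$ to the next larger one and fixes all other integers. It induces a cycle $\gamma_A$ on $\Z/n$, and it satisfies
\begin{equation}\label{eq:displacement}
\widetilde\gamma_A(a)\ge a,\qquad \sum_{a=1}^n\bigl(\widetilde\gamma_A(a)-a\bigr)=n .
\end{equation}
Put $\tau(a)=a+1$. We compose permutations from right to left, and we define
\[
\cF=\{(A_1,\dots,A_k)\mid \widetilde\gamma_{A_k}\cdots\widetilde\gamma_{A_1}=\tau^k\},
\]
\[
w_A(x)=\prod_{a\in(\Z/n)\setminus A}(x-t_a),\qquad
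G(x;t)=\sum_{(A_1,\dots,A_k)\in\cF}\ \prod_{i=1}^k w_{A_i}(x_i).
\]
An element of $\cF$ is an $n$-periodic pipe dream for $\tau^k$ with $k$ rows, not necessarily reduced, whose $i$-th row has its elbows in the columns $\widetilde A_i$. The following is the pipe dream formula of \cite{FGSX} for the affine permutation $\tau^k$, written in this notation.

\begin{theorem}[Fan--Guo--Su--Xiong]\label{thm:FGSX}
The equivariant Segre--MacPherson class of $\Pi$ is
\[
\frac{c^T(\Pi)}{c^T(T_{\Gr(k,n)})}=\frac{G(x;t)}{\prod_{i=1}^k\prod_{a\in\Z/n}(1+x_i-t_a)} .
\]
\end{theorem}

\subsection{Quantum cohomology and conformal blocks}\label{sec:qh}
The quantum cohomology ring of $\Gr(k,n)$ over $\C$ is semisimple at $q=1$. Its characters are indexed by the $k$-element sets $\{z_1,\dots,z_k\}$ of roots of $z^n=(-1)^{k-1}$, and they are given by
\begin{equation}\label{eq:characters}
\sigma_\nu\longmapsto s_\nu(z_1,\dots,z_k);
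\end{equation}
see \cite{ST,Ber,Rie}. By the quantum Pieri rule \cite{Ber},
\[
S\lambda=\begin{cases}\lambda+(1^k)&\text{if }\lambda_1<n-k,\\ (\lambda_2,\dots,\lambda_k,0)&\text{if }\lambda_1=n-k.\end{cases}
\]
If we identify $\lambda$ with the subset $\{\lambda_i+k-i\}_{i=1}^k$ of $\Z/n$, then $S$ is translation by $1$.

Fix $\zeta=e^{2\pi\sqrt{-1}/n}$. The dominant weights of $\mathfrak{sl}_k$ of level at most $n-k$ are the $\lambda\in\cP$ with $\lambda_k=0$, so they correspond to the $k$-element subsets $I\subset\Z/n$ that contain $0$. For such an $I$, let $g_I\in\mathrm{SL}_k$ be a scalar multiple of the diagonal matrix with entries $\zeta^b$, $b\in I$. When $k$ divides $|\nu|$, the number $s_\nu(g_I)$ does not depend on the scalar. In this case the Verlinde formula \cite{Bea}, for genus one and one marked point, reads
\begin{equation}\label{eq:blocks}
V_\nu=\sum_{I\ni0}s_\nu(g_I).
\end{equation}

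\section{Localization of the lowest term}\label{sec:local}
In this section $k$ and $n$ are arbitrary. Define $m\ge1$ by $km<n\le k(m+1)$.

\begin{lemma}\label{lem:size}
If $(A_1,\dots,A_k)\in\cF$, then $|A_i|\ge m+1$ for every $i$.
\end{lemma}
\begin{proof}
Let $b\in\widetilde A_i$, and choose $a$ with $\widetilde\gamma_{A_{i-1}}\cdots\widetilde\gamma_{A_1}(a)=b$. By \eqref{eq:displacement},
\[
a\le b<\widetilde\gamma_{A_i}(b)\le\tau^k(a)=a+k .
\]
Consecutive elements of $\widetilde A_i$ therefore differ by at most $k$. This gives $|A_i|\ge n/k>m$.
\end{proof}

Let $\cF_0\subset\cF$ consist of the tuples with $|A_i|=m+1$ for all $i$, and let $G_0(x;t)$ be the part of the sum $G$ indexed by $\cF_0$. By Lemma \ref{lem:size}, the total degree of $G$ in $(x,t)$ is at most $k(n-m-1)$, and $G_0$ is its homogeneous component of that degree. For a fixed point $I$, listed in any order, put
\begin{equation}\label{eq:eps}
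\epsilon_I(t)=\frac{G_0(t_I;t)}{\prod_{b\in I}\prod_{a\ne b}(t_b-t_a)} .
\end{equation}

\begin{prop}\label{prop:local}
We have $a_\nu=0$ for $|\nu|<km$. For every partition $\nu$ with $|\nu|\le km$, there is an identity of rational functions
\begin{equation}\label{eq:local}
\sum_I s_\nu(t_I)\,\epsilon_I(t)=a_\nu .
\end{equation}
\end{prop}
\begin{proof}
Restricting Theorem \ref{thm:FGSX} to $I$ gives an identity of polynomials
\[
c^T(\Pi)|_I\cdot\prod_{b,b'\in I,\ b\ne b'}(1+t_b-t_{b'})=G(t_I;t).
\]
Hence $c^T(\Pi)|_I$ has degree at most
\[
N=k(n-m-1)-k(k-1)=k(n-k)-km .
\]
Restriction to the fixed points is injective, so $c^T_j(\Pi)=0$ for $j>N$. This proves the first assertion.

Comparing the components of degree $k(n-m-1)$, we find
\[
c^T_N(\Pi)|_I\cdot\prod_{b,b'\in I,\ b\ne b'}(t_b-t_{b'})=G_0(t_I;t).
\]
Thus $\epsilon_I(t)$ is $c_N^T(\Pi)|_I$ divided by the product of the tangent weights at $I$. By the localization theorem, the left side of \eqref{eq:local} is the equivariant integral of $s_\nu(x)\,c^T_N(\Pi)$. This integral is a homogeneous polynomial in $t$ of degree $|\nu|-km$. It vanishes when $|\nu|<km$, and it equals the ordinary integral $a_\nu$ when $|\nu|=km$.
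\end{proof}

\section{Factorizations of a long cycle and roots of unity}\label{sec:cycles}
Throughout this section we assume $n=km+1$. The permutation $c(a)=a+k$ of $\Z/n$ is then an $n$-cycle.

\subsection{Pipe dreams with the fewest elbows}
We will use the following bound. Consider the group generated by some cycles of length $m+1$. If one of its orbits contains the supports of exactly $p$ of these cycles, then it has at most $1+pm$ elements. Indeed, those supports can be ordered so that each one after the first meets an earlier one.

\begin{lemma}\label{lem:bijection}
The map $(A_1,\dots,A_k)\mapsto(\gamma_{A_1},\dots,\gamma_{A_k})$ is a bijection from $\cF_0$ onto the set of all factorizations $c=\gamma_k\cdots\gamma_1$ into cycles of length $m+1$. In particular, $|\cF_0|=n^{k-1}$.
\end{lemma}
\begin{proof}
The map is well defined and injective. To prove surjectivity, take such a factorization. Let $\gamma$ be one of the factors, and let $A$ be its support. We first show that $\gamma=\gamma_A$.

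After conjugating the factors to the right of $\gamma$, we can write $c=\delta\gamma$, where $\delta$ is a product of $k-1$ cycles of length $m+1$. Every cycle of $\delta$ meets $A$, since a cycle disjoint from $A$ would be a proper $c$-invariant subset. So $\delta$ has at most $m+1$ cycles, fixed points included.

Suppose that the group generated by the $k-1$ factors of $\delta$ has $r$ orbits. The bound above gives $n\le r+(k-1)m$, that is, $r\ge m+1$. Each orbit is a union of cycles of $\delta$, so equality holds throughout. It follows that every cycle of $\delta$ contains exactly one point of $A$. Moreover, for $a\in A$ the cycle through $\gamma(a)$ has length $1+p(a)m$, where
\[
p(a)\ge0,\qquad\sum_{a\in A}p(a)=k-1 .
\]
This cycle runs through $\gamma(a),c(a),c^2(a),\dots$ until it first returns to $A$, which happens at $\gamma(a)$. Since $km\equiv-1\pmod n$, we obtain
\[
\gamma(a)=c^{1+p(a)m}(a)=a+k-p(a)\quad\text{in }\Z/n .
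\]
The steps $k-p(a)$ are positive, and their sum is $k(m+1)-(k-1)=n$. Hence $\gamma$ winds exactly once around $\Z/n$, which means that $\gamma=\gamma_A$.

Now let $A_i$ be the support of $\gamma_i$, and put $g=\widetilde\gamma_{A_k}\cdots\widetilde\gamma_{A_1}$. We have $g(a)\ge a$ and $g(a)\equiv a+k\pmod n$, so $g(a)\ge a+k$. The sum in \eqref{eq:displacement} is additive under composition, so $\sum_{a=1}^n(g(a)-a)=kn$. Therefore $g=\tau^k$, and the tuple lies in $\cF_0$.

Finally, an $n$-cycle has exactly $n^{k-1}$ factorizations into $k$ cycles of prescribed lengths $l_1,\dots,l_k\ge2$ with $\sum(l_i-1)=n-1$. This is a case of the formula of Goulden and Jackson \cite{GJ}; see also \cite{Bia}.
\end{proof}

The next lemma is a consequence of the symmetry of $G$ proved in \cite{FGSX}. We include a direct argument.

\begin{lemma}\label{lem:symmetric}
The polynomial $G_0(x;t)$ is symmetric in $x_1,\dots,x_k$.
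\end{lemma}
\begin{proof}
Put $x=x_i$ and $y=x_{i+1}$. Using Lemma \ref{lem:bijection}, fix all factors except $\gamma_i$ and $\gamma_{i+1}$. This fixes $\pi=\gamma_{i+1}\gamma_i$. It is enough to show that the sum of $w_{A_i}(x)w_{A_{i+1}}(y)$, over the factorizations of $\pi$ into two cycles of length $m+1$, is symmetric in $x$ and $y$.

The cycle $c$ is not a product of fewer than $km$ transpositions. So $\pi$ is not a product of fewer than $2m$, and it moves at least $2m+1$ points. Hence $|A_i\cap A_{i+1}|\le1$, and $\pi$ is either a product of two disjoint cycles of length $m+1$ or a single cycle of length $2m+1$. In the first case the two factorizations differ only in their order, and the sum is symmetric.

In the second case write $\pi=(b_0\,b_1\cdots b_{2m})$, with indices modulo $2m+1$. The factorizations are
\[
\pi=(b_{s-m}\cdots b_{s-1}\,b_s)(b_s\,b_{s+1}\cdots b_{s+m}),\qquad s\in\Z/(2m+1).
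\]
The fixed points of $\pi$ contribute a common symmetric factor. What remains is $\sum_sT_s$, where
\[
T_s=\prod_{j=1}^m(x-t_{b_{s-j}})(y-t_{b_{s+j}}).
\]
Define
\[
Q(x,y)=\sum_J\ \prod_{j\in J}(x-t_{b_j})\prod_{j\notin J}(y-t_{b_j}),
\]
where $J$ runs over the intervals of $m+1$ consecutive elements of $\Z/(2m+1)$. Then
\[
(x-y)\sum_sT_s=\sum_s(x-t_{b_s})T_s-\sum_s(y-t_{b_s})T_s=Q(x,y)-Q(y,x).
\]
The right side is antisymmetric, so $\sum_sT_s$ is symmetric.
\end{proof}

\subsection{Specialization at roots of unity}

\begin{prop}\label{prop:monomial}
For $t_a=\zeta^a$ we have
\[
G_0(x;t)=n^{k-1}(x_1\cdots x_k)^{n-m-1}.
\]
\end{prop}
\begin{proof}
Put $e=n-m-1$, and write $G_0(x)$ for the specialized polynomial. Since $\tau^k\widetilde\gamma_A\tau^{-k}=\widetilde\gamma_{A+k}$, the map
\[
(A_1,A_2,\dots,A_k)\longmapsto(A_2,\dots,A_k,A_1+k)
\]
is a permutation of $\cF_0$. If $|A|=m+1$, then $w_A$ has $e$ linear factors, and
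\[
w_{A+k}(\zeta^kx)=\zeta^{ke}\,w_A(x).
\]
Summing over $\cF_0$, we get
\[
G_0(x_2,\dots,x_k,\zeta^kx_1)=\zeta^{ke}\,G_0(x_1,x_2,\dots,x_k).
\]
By Lemma \ref{lem:symmetric}, the left side equals $G_0(\zeta^kx_1,x_2,\dots,x_k)$.

As $\zeta^k$ is a primitive $n$-th root of unity, the exponent of $x_1$ in every monomial of $G_0$ is congruent to $e$ modulo $n$. This exponent lies between $0$ and $e$, and $e<n$, so it equals $e$. By symmetry the same holds for each $x_i$. Thus $G_0$ is a multiple of $(x_1\cdots x_k)^e$. Every $w_A$ is monic, so the coefficient is $|\cF_0|=n^{k-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:verlinde}}
The vanishing statement is part of Proposition \ref{prop:local}. Let $|\nu|=km$. The numbers $t_a=\zeta^a$ are distinct, so we may substitute them in \eqref{eq:local}. They satisfy $\prod_{a\ne b}(t_b-t_a)=n\,t_b^{\,n-1}$. By \eqref{eq:eps} and Proposition \ref{prop:monomial},
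\[
\epsilon_I=\frac{n^{k-1}\prod_{b\in I}t_b^{\,n-m-1}}{n^k\prod_{b\in I}t_b^{\,n-1}}=\frac1n\prod_{b\in I}t_b^{-m}.
\]
This gives the first equality in \eqref{eq:main}.

The function
\begin{equation}\label{eq:phi}
\varphi_\nu(z_1,\dots,z_k)=\frac{s_\nu(z_1,\dots,z_k)}{(z_1\cdots z_k)^m}
\end{equation}
is homogeneous of degree zero, and it agrees with $s_\nu$ when $z_1\cdots z_k=1$. So \eqref{eq:blocks} says that $V_\nu=\sum_{I\ni0}\varphi_\nu(t_I)$. By homogeneity, we can replace $0$ here by any $b\in\Z/n$. Summing over $b$ gives
\[
nV_\nu=k\sum_I\varphi_\nu(t_I)=kn\,a_\nu ,
\]
which is the second equality. \qed

\section{Application to positivity}\label{sec:positivity}

\begin{proof}[Proof of Theorem \ref{thm:positive}]
The function \eqref{eq:phi} has degree zero. We may therefore take the sum in \eqref{eq:main} over the roots of $z^n=(-1)^{k-1}$ instead of the roots of unity. By \eqref{eq:characters}, its terms are then the eigenvalues of quantum multiplication by $\sigma_\nu*\sigma_{(1^k)}^{-m}$. Computing the trace in the Schubert basis, we obtain
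\[
n\,a_\nu=\tr\bigl(\sigma_\nu*\sigma_{(1^k)}^{-m}\bigr)=\sum_{\lambda\in\cP}C_{\nu\lambda}^{S^m\lambda}.
\]
Multiplication by $\sigma_\nu$ commutes with $S$, so the summand is constant on each orbit of $S$. Since $\gcd(k,n)=1$, the group $\Z/n$ acts freely on its $k$-element subsets, and each orbit has $n$ elements. This proves (i).

All terms in (i) are nonnegative, so for (ii) we need one positive term. Take
\[
\lambda_i=(k-i)(m-1),\qquad 1\le i\le k .
\]
Then $\lambda_1+m=n-k$, and hence $S^m\lambda=\lambda+(m^k)$. This partition has size $|\lambda|+|\nu|$. So $C_{\nu\lambda}^{S^m\lambda}$ is an ordinary Littlewood--Richardson coefficient, namely the multiplicity of $s_\nu$ in the skew Schur function of $R=(\lambda+(m^k))/\lambda$.

The shape $R$ is a ribbon with $k$ rows and $n-k$ columns. Its rows all have length $m$, and its column lengths differ from each other by at most one. Thus it is an equitable ribbon in the sense of McNamara and van Willigenburg. They prove in \cite{MvW} that, for an equitable ribbon $R$, the function $s_R$ contains $s_\nu$ for every partition $\nu$ of $|R|$ having no more rows and no more columns than $R$. This applies to every $\nu\in\cP$ of size $n-1$, and (ii) follows.
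\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multiple}]
We have $n=km+d$ with $1\le d\le k$. So $m$ is the integer used in \S\ref{sec:local}, and Proposition \ref{prop:local} gives the vanishing for $|\nu|<n-d$.

The permutation $c(a)=a+k$ now has $d$ cycles. These are the residue classes $O_1,\dots,O_d\subset\Z/n$ modulo $d$. We identify each $O_j$ with $\Z/n'$ by $j+da\mapsto a$, so that $c$ becomes translation by $k'$.

Let $(A_1,\dots,A_k)\in\cF_0$. By the bound at the start of \S\ref{sec:cycles}, the group generated by the $\gamma_{A_i}$ has at least $n-km=d$ orbits. It contains $c$, so its orbits are the $O_j$, and each $A_i$ lies in one of them. If $O_j$ contains $p_j$ of the $A_i$, then $k'm+1\le1+p_jm$. Since $\sum_jp_j=dk'$, all the $p_j$ equal $k'$. Factors supported on different classes commute. Hence $\cF_0$ consists exactly of the shuffles of $d$ tuples, one supported on each $O_j$, each of which belongs to the set $\cF_0$ for $(k',n')$.

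For $I=\{b_1,\dots,b_k\}$, the value $w_{A_i}(t_{b_i})$ is zero unless $b_i\in A_i$. We can therefore rewrite \eqref{eq:eps} as
\[
\epsilon_I(t)=\sum_{\substack{(A_1,\dots,A_k)\in\cF_0\\ b_i\in A_i\text{ for all }i}}\ \prod_{i=1}^k\ \prod_{a\in A_i\setminus\{b_i\}}\frac1{t_{b_i}-t_a}.
\]
This vanishes unless each $I_j=I\cap O_j$ has $k'$ elements. In that case the conditions $b_i\in A_i$ determine the shuffle. It follows that $\epsilon_I=\prod_j\epsilon'_{I_j}$, where $\epsilon'_{I_j}$ is the function \eqref{eq:eps} for $(k',n')$ in the variables indexed by $O_j$. Expanding $s_\nu(t_I)$ by the Littlewood--Richardson rule, we get from \eqref{eq:local}
\[
a_\nu=\sum_{\mu^1,\dots,\mu^d}c^\nu_{\mu^1,\dots,\mu^d}\prod_{j=1}^d\Bigl(\sum_{I_j}s_{\mu^j}(t_{I_j})\,\epsilon'_{I_j}\Bigr).
\]
By Proposition \ref{prop:local}, the $j$-th factor is zero if $|\mu^j|<k'm$. The sizes $|\mu^j|$ add up to $dk'm$, so only the terms with all $|\mu^j|=k'm=n'-1$ remain. For these terms the $j$-th factor is $a'_{\mu^j}$, which proves the formula.

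By Theorem \ref{thm:positive}, the number $a'_\mu$ is positive for every $\mu$ of size $n'-1$ in the $k'\times(n'-k')$ rectangle. It is zero for $\mu$ outside that rectangle, so $a_\nu\ge0$. Finally, every constituent of a product of $d$ Schur functions indexed by partitions in that rectangle has at most $k$ rows and at most $n-k$ columns. Hence some $a_\nu$ is positive.
\end{proof}

\begin{thebibliography}{AMSS23}

\bibitem[Alu99]{Alu}
P.~Aluffi, \emph{Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 619--624.

\bibitem[AM09]{AM}
P.~Aluffi and L.~C. Mihalcea, \emph{Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{18} (2009), 63--100.

\bibitem[AMSS23]{AMSS}
P.~Aluffi, L.~C. Mihalcea, J.~Sch\"urmann and C.~Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. \textbf{172} (2023); arXiv:1709.08697.

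\bibitem[Bea96]{Bea}
A.~Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. \textbf{9} (1996), 75--96.

\bibitem[Ber97]{Ber}
A.~Bertram, \emph{Quantum Schubert calculus}, Adv. Math. \textbf{128} (1997), 289--305.

\bibitem[Bia96]{Bia}
P.~Biane, \emph{Minimal factorizations of a cycle and central multiplicative functions on the infinite symmetric group}, J. Combin. Theory Ser. A \textbf{76} (1996), 197--212.

\bibitem[FGSX25]{FGSX}
N.~J.~Y. Fan, P.~L. Guo, C.~Su and R.~Xiong, \emph{Chern classes of open projected Richardson varieties and of affine Schubert cells}, arXiv:2501.16172.

\bibitem[FGX22]{FGX}
N.~J.~Y. Fan, P.~L. Guo and R.~Xiong, \emph{Pieri and Murnaghan--Nakayama type rules for Chern classes of Schubert cells}, arXiv:2211.06802.

\bibitem[GL24]{GL}
P.~Galashin and T.~Lam, \emph{Positroids, knots, and $q,t$-Catalan numbers}, Duke Math. J. \textbf{173} (2024).

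\bibitem[GJ92]{GJ}
I.~P. Goulden and D.~M. Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. \textbf{13} (1992), 357--365.

\bibitem[Huh16]{Huh}
J.~Huh, \emph{Positivity of Chern classes of Schubert cells and varieties}, J. Algebraic Geom. \textbf{25} (2016), 177--199.

\bibitem[KLS13]{KLS}
A.~Knutson, T.~Lam and D.~E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

\bibitem[Kum24]{Kum}
S.~Kumar, \emph{Conjectural positivity of Chern--Schwartz--MacPherson classes for Richardson cells}, Int. Math. Res. Not. IMRN (2024).

\bibitem[MvW12]{MvW}
P.~R.~W. McNamara and S.~van Willigenburg, \emph{Maximal supports and Schur-positivity among connected skew shapes}, European J. Combin. \textbf{33} (2012), 1190--1206.

\bibitem[Ohm06]{Ohm}
T.~Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. \textbf{140} (2006), 115--134.

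\bibitem[Rie01]{Rie}
K.~Rietsch, \emph{Quantum cohomology rings of Grassmannians and total positivity}, Duke Math. J. \textbf{110} (2001), 523--553.

\bibitem[ST97]{ST}
B.~Siebert and G.~Tian, \emph{On quantum cohomology rings of Fano manifolds and a formula of Vafa and Intriligator}, Asian J. Math. \textbf{1} (1997), 679--695.

\bibitem[Web12]{Web}
A.~Weber, \emph{Equivariant Chern classes and localization theorem}, J. Singul. \textbf{5} (2012), 153--176.

\end{thebibliography}
\end{document}
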